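# A short proof of Tan's theorem on doubly robust inference by regularized calibration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tan proved that an augmented inverse probability weighted estimator, built from two calibrated Lasso fits on the same sample, is within $O(s\log p/n)$ of an i.i.d. average even when both working models are wrong. It therefore gives doubly robust confidence intervals. We give a short, self-contained proof under the same assumptions and tuning parameters. One deterministic lemma handles both fits, and one conditional Markov inequality handles the dependence between them.

## 1. Previous work and what is new

The theorem is due to Tan [11]. Its finite-sample form is his Theorem 3, and its consequence for confidence intervals is his Proposition 1. Numbering refers to the January 2018 version.

Tan's proof imports the analysis of the propensity score fit from a companion paper [10]. It then uses eleven lemmas, several written to cover nonlinear links as well, and five quoted tail and moment inequalities. The main difficulty is that the outcome regression uses weights estimated from the same data. To handle this and the final Taylor remainder, Tan proves entrywise concentration for two additional Gram matrices, weighted by the absolute and squared residuals. He then passes from the sample to the population and back.

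Later work changes the estimator or extends its scope. Ning, Peng and Imai [8] use a different multistep procedure. Smucler, Rotnitzky and Robins [9] and Bradic, Wager and Zhu [4] weaken the sparsity conditions using sample splitting. Ghosh and Tan [6] treat general doubly robust estimating functions. I know of no earlier proof of Tan's theorem simpler than his own.

This paper makes two simplifications.

1. **Conditioning replaces uniform concentration.** The propensity fit does not use the outcomes, so its error is fixed once treatments and covariates are given. Both difficult terms are controlled by a single weighted sum of *squared* residuals. Markov's inequality bounds this sum without requiring the residuals to be conditionally centered, so misspecification costs nothing. The two additional Gram matrices, Bernstein's inequality and the associated passages to the population are not needed.

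2. **One lemma covers both fits.** We write the curvature of the loss in the rational form $x^2/(1+|x|)$. The inequality $xy\le x^2+y^2/4$ then gives a *linear* inequality for the $\ell_1$ error. This handles the exponential loss and the estimated weights together, with no localization step and no appeal to [10].

The proof of the finite-sample theorem is Sections 3–4. Its only nontrivial outside tool is Hoeffding's inequality. It also shows that the estimators exist. Section 6 shows that the expansion needs only a bounded conditional second moment, and treats nonlinear outcome models without empirical process theory.

Several ingredients are borrowed. The gradient form of the Lasso basic inequality is as in Huang and Zhang [7], and the curvature bound is of self-concordant type (Bach [2]). The transfer of compatibility to the sample is standard [5]. The Lasso with estimated weights was studied by Belloni, Chernozhukov and Wei [3]. Conditioning on outcome-free weights is familiar for centered noise under a correct outcome model [1]. The two alternatives in the proof of Lemma 3 and the decomposition (11) follow Tan.

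## 2. The theorem

Let $(Y_i,T_i,X_i)$, $i\le n$, be i.i.d. Here $Y$ is the potential outcome under treatment, observed only when the binary treatment $T$ equals 1. Assume $T\perp Y\mid X$ and $0<\pi^*(X):=P(T=1\mid X)<1$. The target is $\mu=EY$.

Let $f=(1,f_1(X),\dots,f_p(X))$, and write $\mathbb P_n$ for the sample mean. For the logistic model $\pi_\gamma=(1+e^{-\gamma^\top f})^{-1}$, put $w_\gamma=Te^{-\gamma^\top f}$, so that $T/\pi_\gamma=T+w_\gamma$. Tan's estimators are

$$
\begin{aligned}
\hat\gamma&\in\arg\min_\gamma\ \mathbb P_n[w_\gamma+(1-T)\gamma^\top f]+A_0\lambda_0|\gamma_{1:p}|_1,\\
\hat\alpha&\in\arg\min_\alpha\ \tfrac12\mathbb P_n[w_{\hat\gamma}(Y-\alpha^\top f)^2]+A_1\lambda_1|\alpha_{1:p}|_1 .
\end{aligned}
$$

Let $\bar\gamma$ minimize $E[w_\gamma+(1-T)\gamma^\top f]$, and let $\bar\alpha$ minimize $E[w_{\bar\gamma}(Y-\alpha^\top f)^2]$. Neither model is assumed correct. Write

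$$
w=w_{\bar\gamma},\quad \hat w=w_{\hat\gamma},\quad \bar m=\bar\alpha^\top f,\quad \hat m=\hat\alpha^\top f,\quad r=Y-\bar m,
$$

$$
\bar\varphi=\bar m+(T+w)r,\qquad \hat\varphi=\hat m+(T+\hat w)(Y-\hat m),\qquad \hat\mu=\mathbb P_n\hat\varphi .
$$

Put $\hat V=\mathbb P_n(\hat\varphi-\hat\mu)^2$, $V_n=\mathbb P_n(\bar\varphi-\mathbb P_n\bar\varphi)^2$ and $V=\operatorname{var}\bar\varphi$. Let $S_0$ and $S_1$ be the supports of $\bar\gamma$ and $\bar\alpha$, each with the index 0 added, and let $s_q=|S_q|$.

The following are Tan's Assumptions 1 and 2. His $C_0$ and $e^{-B_0}$ are our $K$ and $W$.

- **(A1)** Almost surely, $|f|_\infty\le K$ and $w\le W$.
- **(A2)** $E[e^{r^2/D_0^2}\mid X]\le1+D_1^2/D_0^2$. Put $\sigma^2=D_0^2+D_1^2$.
- **(A3)** For $q=0,1$ there are $\nu_q>0$ and $\xi_q>1$ such that
$$\nu_q^2|d_{S_q}|_1^2\le s_qE[w(d^\top f)^2]\quad\text{whenever}\quad |d|_1\le(1+\xi_q)|d_{S_q}|_1.$$
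- **(A4)** $s_0\lambda_0\le\eta_0$, and $(1+\xi_1)^2s_1\lambda_1\le\eta_1\nu_1^2$ for some $\eta_1\in(0,1)$.

Tan takes $\eta_0$ sufficiently small in terms of $(A_0,K,\xi_0,\nu_0)$. Here it suffices that

$$
\eta_0\le\nu_0^2\min\left\{\frac1{2(1+\xi_0)^2},\ \frac{A_0-1}{4KA_0^2}\right\}.
$$

The tuning is also his. For $0<\epsilon<1$ and $L=\log\{(1+p)/\epsilon\}$, take $A_q>(\xi_q+1)/(\xi_q-1)$ and

$$
\lambda_0=\max\{\sqrt2(1+W)K,\,4WK^2\}\sqrt{L/n},\qquad
\lambda_1=\max\{\lambda_0,\,WK\sigma\sqrt{8L/n}\}.
$$

The symbol $\lesssim$ hides factors depending only on the constants above, and never on $n,p,s_0,s_1$ or $\epsilon$. Put $\delta=s_0\lambda_0+s_1\lambda_1$.

**Theorem 1.** *Under (A1)–(A4), with probability at least $1-7\epsilon$, the minimizers exist and every choice of them satisfies*

$$
|\hat\mu-\mathbb P_n\bar\varphi|\lesssim(s_0+s_1)\lambda_0\lambda_1, \tag{1}
$$

$$
|\hat V^{1/2}-V_n^{1/2}|\lesssim\delta. \tag{2}
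$$

Since $\lambda_0\le\lambda_1$, (1) is the bound of Tan's Theorem 3. He has probability $1-10\epsilon$ and also assumes $L\le n$. Bound (2) gives the first bound of his Theorem 4, because $|x^2-y^2|\le2y|x-y|+|x-y|^2$ for $x,y\ge0$.

**Corollary 2.** *Let the distribution vary with $n$, with the constants in (A1)–(A4) fixed. Suppose that $\epsilon\to0$, $(s_0+s_1)L=o(\sqrt n)$ and $\liminf V>0$. Then*

$$
\sqrt{n/V}\,(\hat\mu-E\bar\varphi)\to_d N(0,1),\qquad \hat V/V\to_p1 .
$$

*If either working model is correct, then $E\bar\varphi=\mu$. Hence $\hat\mu\pm z_{c/2}(\hat V/n)^{1/2}$ covers $\mu$ with probability tending to $1-c$, where $z_{c/2}$ is the upper $c/2$ normal quantile.*

Taking $\epsilon=(1+p)/p^2$, so that $L=2\log p$, gives Tan's Proposition 1. His statement leaves $p\to\infty$ and the nondegeneracy of $V$ implicit.

## 3. One Lasso lemma

**Lemma 3.** *Let $\ell$ be convex and differentiable on $\mathbb R^{1+p}$, let $N$ be a seminorm, and let $\bar\beta$ vanish outside a set $S\ni0$ of size $s$. Let $\lambda,c,\kappa>0$, $k,\rho\ge0$, $\xi>1$ and $A>(\xi+1)/(\xi-1)$. Suppose that for all $d$,*

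$$
d^\top\nabla\ell(\bar\beta+d)\ge\frac{cN(d)^2}{1+k|d|_1}-\rho N(d)-\lambda|d|_1, \tag{3}
$$

$$
|d_S|_1\le\max\left\{\frac{\sqrt s\,N(d)}\kappa,\ \frac{|d|_1}{1+\xi}\right\}. \tag{4}
$$

*Put*

$$
\theta=1-\frac{2A}{(A-1)(1+\xi)}\in(0,1),\qquad
R=\frac\rho\theta+\frac{2A\lambda\sqrt s}\kappa,\qquad
B=\frac{R^2}{2c(A-1)\lambda}.
$$

*If $kB\le1$, then $\ell(\beta)+A\lambda|\beta_{1:p}|_1$ has a minimizer, and every minimizer $\bar\beta+d$ satisfies $|d|_1\le B$ and $N(d)\le2R/c$.*

*Proof.* Let $\bar\beta+d$ minimize the objective over any convex set containing $\bar\beta$. Moving toward $\bar\beta$ cannot decrease the objective, and the penalty is convex. Therefore

$$
d^\top\nabla\ell(\bar\beta+d)\le A\lambda\big(|\bar\beta_{1:p}|_1-|(\bar\beta+d)_{1:p}|_1\big)\le A\lambda(2|d_S|_1-|d|_1).
$$

Write $N=N(d)$ and $Q=cN^2/(1+k|d|_1)$. By (3),

$$
H:=Q+(A-1)\lambda|d|_1\le\rho N+2A\lambda|d_S|_1 .
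$$

By (4), the last term is at most $2A\lambda\sqrt s\,N/\kappa$ or at most $(1-\theta)H$. Either way $H\le RN$. Using $xy\le x^2+y^2/4$,

$$
Q+(A-1)\lambda|d|_1\le RN\le Q+\frac{R^2(1+k|d|_1)}{4c}.
$$

Cancel $Q$. This leaves $2|d|_1\le B+kB|d|_1$, so $|d|_1\le B$. Then $cN^2/2\le Q\le RN$ gives $N\le2R/c$.

For existence, minimize over the compact ball $|d|_1\le2B$. We have just shown that the minimizer is interior, so by convexity it is global. ∎

## 4. Proof of Theorem 1

Write $\|g\|^2=\mathbb P_n[wg^2]$. Both applications of the lemma use $N(d)=\|d^\top f\|$.

### Step 1. Three standard events

The population first-order conditions are $E[(1-T-w)f]=0$ and $E[wrf]=0$. Define the events

$$
\begin{aligned}
\mathcal E_1&:\ |\mathbb P_n[(1-T-w)f]|_\infty\le\lambda_0,\\
\mathcal E_2&:\ \max_{j,l}|(\mathbb P_n-E)[wf_jf_l]|\le\lambda_0,\\
\mathcal E_3&:\ |\mathbb P_n[wrf]|_\infty\le\lambda_1 .
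\end{aligned}
$$

Hoeffding's inequality says that $P(|(\mathbb P_n-E)Z|>x)\le2e^{-nx^2/(2z^2)}$ if $|Z|\le z$. With a union bound, it shows that $\mathcal E_1$ and $\mathcal E_2$ each fail with probability at most $2\epsilon$.

Next, (A2), unconfoundedness and Jensen's inequality give

$$
E[e^{tr^2}\mid T,X]\le(1+D_1^2/D_0^2)^{tD_0^2}\le e^{tD_1^2}\qquad(0\le t\le D_0^{-2}). \tag{5}
$$

The variable $Z=wrf_j/(WK)$ is centered and $|Z|\le|r|$. Hence (5) gives $Ee^{tZ}\le e^{\sigma^2t^2}$ for all $t$: use $e^x\le x+e^{x^2}$ when $|t|\le1/D_0$, and $tZ\le t^2D_0^2/4+r^2/D_0^2$ otherwise. Thus $P(|\mathbb P_nZ|>x)\le2e^{-nx^2/(4\sigma^2)}$, and $\mathcal E_3$ also fails with probability at most $2\epsilon$.

On $\mathcal E_2$, whenever $|d|_1\le(1+\xi_q)|d_{S_q}|_1$, (A3) gives

$$
\nu_q^2|d_{S_q}|_1^2\le s_qN(d)^2+s_q\lambda_0(1+\xi_q)^2|d_{S_q}|_1^2 .
$$

By (A4), condition (4) therefore holds for $(S_q,\xi_q)$, with $\kappa_0=\nu_0/\sqrt2$ and $\kappa_1=\nu_1\sqrt{1-\eta_1}$.

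### Step 2. The propensity fit

For all real $x$ we have $x(1-e^{-x})\ge x^2/(1+|x|)$, which follows from $e^{|x|}\ge1+|x|$. So on $\mathcal E_1\cap\mathcal E_2$, with $x=d^\top f$, the calibration loss satisfies

$$
d^\top\nabla\ell(\bar\gamma+d)=\mathbb P_n[wx(1-e^{-x})]+\mathbb P_n[(1-T-w)x]\ge\frac{\|x\|^2}{1+K|d|_1}-\lambda_0|d|_1 .
$$

Apply Lemma 3 with $(c,k,\rho)=(1,K,0)$. The condition $kB\le1$ is the second bound on $\eta_0$. With $a=\hat\gamma-\bar\gamma$, $u=a^\top f$ and $R_0=2A_0\lambda_0\sqrt{s_0}/\kappa_0$, we get

$$
|a|_1\le\frac{R_0^2}{2(A_0-1)\lambda_0},\qquad \|u\|\le2R_0,\qquad |u|\le K|a|_1\le1 . \tag{6}
$$

Since $\hat w=we^{-u}$ and $|u|\le1$,

$$
w/3\le\hat w\le3w,\qquad |\hat w-w|\le2w|u|,\qquad |\hat w-w+wu|\le wu^2 . \tag{7}
$$

### Step 3. Condition on the design

Condition on $\mathcal D=(T_i,X_i)_{i\le n}$. This determines whether $\mathcal E_1\cap\mathcal E_2$ holds; suppose it does. It also determines the numbers

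$$
t_i=\frac{w_iu_i^2}{WD_0^2}\in[0,D_0^{-2}].
$$

Indeed, the calibration objective involves no outcomes, and by strict convexity of the exponential all its minimizers give the same $u_i$ at treated units.

The $r_i$ are independent given $\mathcal D$, so (5) gives

$$
E\Big[\exp\sum_it_i(r_i^2-D_1^2)\ \Big|\ \mathcal D\Big]\le1.
$$

By Markov's inequality, with conditional probability at least $1-\epsilon$,

$$
\|ur\|^2\le D_1^2\|u\|^2+\frac{WD_0^2\log(1/\epsilon)}n\le4D_1^2R_0^2+D_0^2\lambda_0^2 .
$$

Taking $d=(1,0,\dots,0)$ in (A3) gives $\nu_0^2\le s_0Ew=s_0E(1-T)\le s_0$. Thus $\lambda_0\le R_0$, and

$$
\|ur\|\le2\sigma R_0 . \tag{8}
$$

The events $\mathcal E_1,\mathcal E_2,\mathcal E_3$ and (8) hold together with probability at least $1-7\epsilon$. The rest of the proof is deterministic.

### Step 4. The outcome fit

With $x=d^\top f$, (7) and Cauchy–Schwarz show that the weighted least squares loss satisfies

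$$
\begin{aligned}
d^\top\nabla\ell(\bar\alpha+d)&=\mathbb P_n[\hat wx^2]-\mathbb P_n[(\hat w-w)rx]-\mathbb P_n[wrx]\\
&\ge\tfrac13\|x\|^2-2\|ur\|\,\|x\|-\lambda_1|d|_1 .
\end{aligned}\tag{9}
$$

Apply Lemma 3 with $(c,k,\rho)=(1/3,0,4\sigma R_0)$. Let $\theta_1$ be the value of $\theta$ for $(A_1,\xi_1)$, and put $b=\hat\alpha-\bar\alpha$ and $v=b^\top f$. Then

$$
|b|_1\le\frac{3R_1^2}{2(A_1-1)\lambda_1},\qquad \|v\|\le6R_1,\qquad\text{where } R_1=\frac{4\sigma R_0}{\theta_1}+\frac{2A_1\lambda_1\sqrt{s_1}}{\kappa_1}. \tag{10}
$$

In particular, (6) and (10) give $|a|_1\lesssim s_0\lambda_0$ and $|b|_1\lesssim\delta$.

### Step 5. The estimator

By direct calculation,

$$
\hat\varphi-\bar\varphi=(1-T-\hat w)(\hat m-\bar m)+(\hat w-w)r . \tag{11}
$$

Optimality of $\hat\gamma$ gives $|\mathbb P_n[(1-T-\hat w)f]|_\infty\le A_0\lambda_0$. So the first term has sample mean at most $A_0\lambda_0|b|_1$ in absolute value.

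By (7), the second term differs from $-wur$ by at most $wu^2|r|$. Using $\mathcal E_3$ and Cauchy–Schwarz,

$$
|\hat\mu-\mathbb P_n\bar\varphi|\le A_0\lambda_0|b|_1+\lambda_1|a|_1+\|u\|\,\|ur\|\lesssim\lambda_0\delta+s_0\lambda_0\lambda_1+s_0\lambda_0^2 . \tag{12}
$$

This is (1).

The sample standard deviation is a seminorm dominated by the root mean square. Hence (7) and (11) also give

$$
|\hat V^{1/2}-V_n^{1/2}|\le(1+3W)(\mathbb P_nv^2)^{1/2}+2\sqrt W\,\|ur\| . \tag{13}
$$

Since $|v|\le K|b|_1\lesssim\delta$ and $\|ur\|\lesssim\sqrt{s_0}\lambda_0\le\delta$, this proves (2). ∎

## 5. Proof of Corollary 2

Theorem 1 gives $\hat\mu=\mathbb P_n\bar\varphi+o_p(n^{-1/2})$ and $\hat V^{1/2}=V_n^{1/2}+o_p(1)$. It remains to treat the i.i.d. average, whose law may change with $n$.

The function $g=\bar m-E\bar m$ equals $d^\top f$ for some $d$ supported in $S_1$. By (A1) and (A3), $g^2\le K^2|d|_1^2\lesssim s_1Eg^2$. The difference $\bar\varphi-\bar m=(T+w)r$ has bounded fourth moment. Hence $Eg^2\lesssim1+V$, and

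$$
E(\bar\varphi-E\bar\varphi)^4\lesssim s_1(1+V)^2=o(nV^2). \tag{14}
$$

This is Lyapunov's condition for the central limit theorem. By Chebyshev's inequality it also gives $V_n/V\to_p1$. Both limits follow.

With $m^*=E(Y\mid X)$, unconfoundedness gives

$$
E\bar\varphi-\mu=E[(\pi^*/\pi_{\bar\gamma}-1)(m^*-\bar m)].
$$

Given $X$, the population calibration loss at the predictor value $x$ is $\pi^*e^{-x}+(1-\pi^*)x$. Its unique minimizer is $x=\operatorname{logit}\pi^*$. Likewise, the conditional weighted squared loss is uniquely minimized at $m^*$. So a correct propensity model forces $\pi_{\bar\gamma}=\pi^*$, and a correct outcome model forces $\bar m=m^*$. In either case $E\bar\varphi=\mu$. ∎

## 6. Complements

The main theorem is now proved, and nothing below is needed for it. Put $\Delta=s_0\lambda_0^2+s_1\lambda_1^2$. By (6), (10) and (A4),

$$
\|u\|^2+\|v\|^2+\lambda_1|b|_1\lesssim\Delta,\qquad |b|_1\lesssim1 . \tag{15}
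$$

### 6.1 Tan's constants and his second variance bound

Tan expresses his constants through an unspecified first-stage constant $M_0$. Choose $M_0\ge72A_0^2/\nu_0^2$, large enough that his factor $e^{\eta_{01}}$ is at least 11. Then (6) gives his Theorem 1, since $\mathbb P_n[wu(1-e^{-u})]\le2\|u\|^2$.

His $\xi_2$ and $\nu_2$ are our $\theta_1$ and $\kappa_1$, and his $\xi_3$ is at least $2A_1$. By (10), the left side of his Theorem 2 is at most $e^{2\eta_{01}}R_1^2/2$, which is at most its right side. Inserting these bounds in (12) gives his Theorem 3 with its displayed constants.

His second variance bound assumes in addition that $E[ff^\top]\preceq E[wff^\top]/\tau_0$. By Hoeffding's inequality, $\max_{j,l}|(\mathbb P_n-E)[f_jf_l]|\le\lambda_0/W$ except with probability $2\epsilon$. Then

$$
\mathbb P_nv^2\le\tau_0^{-1}(\|v\|^2+\lambda_0|b|_1^2)+\lambda_0|b|_1^2/W.
$$

By (13) and (15), $\delta$ can be replaced by $\sqrt\Delta$ in (2), with a constant depending also on $\tau_0$. This gives the rest of his Theorem 4.

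### 6.2 Second moments suffice for the expansion

**Proposition 4.** *Replace (A2) by $E[r^2\mid X]\le\sigma^2$, and take $\lambda_1=\max\{\lambda_0,4WK\sigma\sqrt{L/n}\}$. If $\epsilon\to0$, then*

$$
\hat\mu-\mathbb P_n\bar\varphi=O_p\{(s_0+s_1)L/n\}.
$$

*Proof.* Assumption (A2) was used only for (8) and $\mathcal E_3$.

On $\mathcal E_1\cap\mathcal E_2$ we now have $E[\|ur\|^2\mid\mathcal D]\le\sigma^2\|u\|^2$, so $\|ur\|=O_p(R_0)$. Use $\rho=2\|ur\|$ in Step 4. Since $k=0$ there, Lemma 3 places no restriction on $\rho$.

For $\mathcal E_3$, let $Z_i=w_ir_if(X_i)$ and $G=|n^{-1}\sum_iZ_i|_\infty$. For i.i.d. centered vectors in $\mathbb R^{1+p}$, Nemirovski's inequality [5, Lemma 14.24] and the Efron–Stein inequality give, respectively,

$$
(EG)^2\le\frac{8\log(2p+2)}nE|Z_1|_\infty^2,\qquad \operatorname{var}G\le\frac2nE|Z_1|_\infty^2 .
$$

Here $E|Z_1|_\infty^2\le(WK\sigma)^2$, and $\log(2p+2)\le L$ once $\epsilon\le1/2$. Chebyshev's inequality gives $P(G>\lambda_1)\le2/L\to0$. Now apply (12). ∎

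### 6.3 Nonlinear outcome models

Take the outcome model $\psi(\alpha^\top f)$. In the definitions of $\hat\alpha$ and $\bar\alpha$, replace half the squared error by $\Psi(\alpha^\top f)-Y\alpha^\top f$, where $\Psi'=\psi$. Put $h=\bar\alpha^\top f$, $\bar m=\psi(h)$ and $\hat m=\psi(\hat\alpha^\top f)$. As Tan does, assume (A1)–(A4) and

$$
0<C_2\le\psi'(h)\le C_1,\qquad \psi'(x)\le\psi'(y)e^{C_3|x-y|}\ \text{ for all }x,y .
$$

Hidden constants may now depend on $C_1,C_2,C_3$.

**Proposition 5.** *Suppose that $\delta$ is below a sufficiently small constant. With probability at least $1-7\epsilon$, (2) holds and $|\hat\mu-\mathbb P_n\bar\varphi|\lesssim\delta$. If the propensity model is correct, then (1) and (2) hold with probability at least $1-11\epsilon$.*

*Proof.* Steps 1–3 are unchanged. In (9), the term $\hat wx^2$ becomes $\hat wx\{\psi(h+x)-\psi(h)\}$, and

$$
x\{\psi(h+x)-\psi(h)\}\ge C_2x^2\int_0^1e^{-C_3t|x|}\,dt\ge\frac{C_2x^2}{1+C_3|x|}.
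$$

Apply Lemma 3 with $(c,k,\rho)=(C_2/3,C_3K,4\sigma R_0)$. The condition $kB\le1$ holds because $B\lesssim\delta$. We obtain (15), $|b|_1\lesssim\delta$ and $C_3|v|\le1$.

For $C_3|t|\le1$ we have $|\psi'(h+t)-\psi'(h)|\le2C_1C_3|t|$. So $g=\hat m-\bar m$ satisfies

$$
|g-\psi'(h)v|\le C_1C_3v^2,\qquad |g|\le2C_1|v| .
$$

As in (13), the root mean square of $\hat\varphi-\bar\varphi$ is then $\lesssim\delta$. This proves the first claim.

For the second claim, only the first term of (11) needs a new bound. Put $\zeta=1-T-w$. A correct propensity model gives $E[\zeta\mid X]=0$. By Hoeffding's inequality, except with probability $4\epsilon$,

$$
|\mathbb P_n[\zeta\psi'(h)f]|_\infty\le C_1\lambda_0,\qquad \max_{j,l}|\mathbb P_n[\zeta f_jf_l]|\le2K\lambda_0 .
$$

Checking $T=0$ and $T=1$ shows that $|\zeta|=\zeta+2w$. Hence $\mathbb P_n[|\zeta|v^2]\le2K\lambda_0|b|_1^2+2\|v\|^2\lesssim\Delta$, and

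$$
|\mathbb P_n[(1-T-\hat w)g]|\le C_1\lambda_0|b|_1+C_1C_3\mathbb P_n[|\zeta|v^2]+4C_1\|u\|\,\|v\|\lesssim\Delta .
$$

Since $\lambda_1/\lambda_0$ is a constant, this gives (1). ∎

The identity $|\zeta|=\zeta+2w$ replaces the symmetrization, contraction and Massart inequalities that Tan uses here.

His model-assisted intervals (his Proposition 2) follow by Slutsky's theorem. As in his argument, this last step uses the central limit theorem for $\mathbb P_n\bar\varphi$ and $V_n/V\to_p1$. Both hold, for example, if $\liminf V>0$ and $\psi$ is bounded, since the fourth moment in (14) is then bounded. I do not reprove his finer bounds for a nonlinear outcome model combined with a misspecified propensity model.
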